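\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\scf}{C_{\mathbb{H}}}
\newcommand{\kap}{\kappa_{\mathbb{H}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sumr}{\sum_{r=0}^{M_R-1}}

\begin{document}

\title{An Elementary Proof of the Wideband Capacity Expansion for
Peak-Constrained Multiantenna Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schuster, Durisi, B\"olcskei, and Poor determined the leading term, at large
bandwidth, of the noncoherent capacity of peak-constrained multiantenna channels
with correlation in time, frequency, and space. We give a short, self-contained
proof of their theorem. The converse is an entrywise estimate of a covariance
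matrix. Achievability follows from the Cauchy--Schwarz inequality and the first
two moments of one quadratic form in the channel output. The proof needs no
estimation theory, no Toeplitz limit theorem, and no asymptotic expansion of
mutual information, and it covers every peak- to average-power ratio. We also
derive their finite-bandwidth upper bound, unchanged, from the scalar Jensen
inequality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Summary of Results}

A transmitter that spreads a fixed power over a growing bandwidth~$W$ leaves its
receiver less and less energy with which to learn each fading coefficient. If a
peak constraint prevents it from concentrating that energy in time or frequency,
capacity eventually decays to zero~\cite{MG,SuH}. The speed of this decay shows
how the antennas and the memory of the channel are best used at large bandwidth.

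Schuster \emph{et al.}~\cite[Theorem~3]{SDBP} found this speed for spatially
correlated multiple-input multiple-output (MIMO) Rayleigh channels with
wide-sense stationary uncorrelated scattering (WSSUS). They showed that capacity
equals $a/W+o(1/W)$ with an explicit coefficient~$a$. Their conclusions that
rank-one beamforming is optimal and that spatial correlation helps both rest on
this theorem. Our purpose is to prove it by elementary inequalities.

\subsubsection*{Related Work}
The converse in~\cite{SDBP} is obtained by expanding a finite-bandwidth upper
bound~\cite[Theorem~1]{SDBP}. That bound is reduced, through Oppenheim's
determinant inequality, to a single-antenna result of Durisi
\emph{et al.}~\cite{DSBS}. The latter uses the relation between mutual
information and minimum mean square error (MMSE)~\cite{GSV} and the noncausal
MMSE of a stationary random field. The optimization of the bound and the matching
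lower bound are also referred to appendices of~\cite{DSBS}.

The shortest earlier arguments that we know concern the more special case of
frequency-flat fading. They are due to Lapidoth and Wang~\cite{LW} and to
Sethuraman and Hajek~\cite{SH}, and were extended to spatially independent MIMO
channels in~\cite{SWHL}. The converses in~\cite{LW,SH} use the spectral formula
for the prediction error of a stationary process. Achievability in this line of
work rests on a second-order expansion of mutual information for weak signals,
of the kind established by Prelov and Verd\'u~\cite{PV}. To justify such an
expansion, one has to control a remainder inside the entropy of a Gaussian
mixture. We take from~\cite{LW,SH} the input distribution, which is on-off over
blocks with independent signs, and the reduction to a single block.

\subsubsection*{Contributions}
The simplification lies in three steps.
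\begin{itemize}
\item We replace the expansion of mutual information by an inequality that holds
at every signal level (Lemma~\ref{lem:mi}). Its proof never evaluates or
approximates the output density. The result is a closed-form lower bound on
capacity (Theorem~\ref{thm:lb}) that attains the coefficient~$a$.
\item We obtain the converse from the $2\times2$ minors of a nonnegative definite
matrix, in the single display~\eqref{eq:entrywise}. This completes the proof of
the main result (Theorem~\ref{thm:main}).
\item We recover the finite-bandwidth upper bound of~\cite{SDBP}
(Theorem~\ref{thm:ub}) by applying Jensen's inequality to each eigenvalue of the
conditional output covariance (Lemma~\ref{lem:det}). No reduction to one antenna
is needed.
\end{itemize}
The classical ideas behind these steps are credited where they are used. Apart
from Parseval's identity, we assume only basic facts about integrals, matrices,
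entropy, and Gaussian vectors.

\subsubsection*{Notation}
We write $\odot$ and $\otimes$ for the Hadamard and Kronecker products, $^H$ for
the conjugate transpose, and $\norm{\cdot}$ for the Frobenius norm. The law of a
zero-mean jointly proper Gaussian (JPG) vector with covariance~$\mb S$ is
$\CN(\mb 0,\mb S)$. Logarithms are natural, and integrals with respect
to~$\omega$ extend over $[-1/2,1/2]^2$.

%%%%%%%%%%%%%%%%%%%%%%
\section{System Model}
\label{sec:model}

We work with the discrete-time, discrete-frequency channel for which the
theorems of~\cite{SDBP} are stated.

\subsection{Discretized WSSUS Channels}
The scattering function $\scf(\nu,\tau)\ge0$ has unit integral and vanishes
outside $[-\nu_0,\nu_0]\times[-\tau_0,\tau_0]$. The grid spacings satisfy
$TF\ge1$, $T\le1/(2\nu_0)$, and $F\le1/(2\tau_0)$. For a time-frequency
\emph{slot} $s=(k,n)\in\mathbb Z^2$, put
$e_s(\omega)=e^{i2\pi(k\omega_1-n\omega_2)}$. The fading has spectral density and
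correlation function
\begin{equation}
\label{eq:spectrum}
 c(\omega)=\frac1{TF}\,\scf\Bigl(\frac{\omega_1}{T},\frac{\omega_2}{F}\Bigr),
 \qquad R[s]=\int c(\omega)e_s(\omega)\,d\omega .
\end{equation}
Thus $R[0]=1$. With $\kap=\iint\scf^2(\nu,\tau)\,d\nu\,d\tau$, Parseval's
identity gives
\begin{equation}
\label{eq:mu}
 \mu:=\sum_{s\in\mathbb Z^2}|R[s]|^2=\int c^2(\omega)\,d\omega=\frac{\kap}{TF}.
\end{equation}

\subsection{Multiple Antennas}
With $M_T$ transmit and $M_R$ receive antennas, the output of antenna~$r$ in
slot~$s$ is
\[
 y_r[s]=\sum_{q=0}^{M_T-1}h_{r,q}[s]\,x_q[s]+w_r[s].
\]
Input, fading, and noise are independent. The noise samples are i.i.d.\
$\CN(0,1)$, and the fading is zero-mean JPG with
\[
 \E\bigl[h_{r,q}[s]\,h^*_{r',q'}[t]\bigr]=B_{rr'}A_{qq'}R[s-t].
\]
The transmit and receive correlation matrices $\mb A$ and $\mb B$ are nonnegative
definite, with traces $M_T$ and $M_R$. Let $\sigma_0$ be the largest eigenvalue
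of~$\mb A$. Let $\mb\Lambda$ be the diagonal matrix of the eigenvalues
$\lambda_0,\dots,\lambda_{M_R-1}$ of~$\mb B$, and set $\theta=\sum_r\lambda_r^2$.

\subsection{Power Constraints and Capacity}
Consider a rectangle of $K\times N$ slots, which occupies the bandwidth $W=NF$.
Collect the inputs $x_q[s]$ in a $KN\times M_T$ matrix~$\mb X$ and the outputs in
a vector~$\mb y$. For a power $P>0$ and a peak- to average-power ratio
$\beta\ge1$, we require
\begin{equation}
\label{eq:power}
 \E\norm{\mb X}^2\le KPT,\qquad
 \sum_q|x_q[s]|^2\le\frac{\beta PT}{N}\quad\text{almost surely, for every }s.
\end{equation}
The noncoherent capacity is
\begin{equation}
\label{eq:capacity}
 C(W)=\lim_{K\to\infty}\frac1{KT}\sup I(\mb y;\mb X),
\end{equation}
where the supremum runs over the input laws that obey~\eqref{eq:power}. (The
limit exists because the supremum is superadditive in~$K$;
see~\eqref{eq:superadd}.)

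\subsection{The Conditional Output Covariance}
Define
\[
 \rho=\frac{\sigma_0\beta PT}{N}=\frac{\sigma_0\beta PTF}{W},\qquad
 \mb Z=\frac1\rho\,\mb X\mb A\mb X^H .
\]
The matrix $\mb Z$ is nonnegative definite, and~\eqref{eq:power} implies
\begin{equation}
\label{eq:Z}
 Z_{ss}\le1\quad\text{for every }s,\qquad
 \frac{\E\tr\mb Z}{KN}\le\frac1\beta .
\end{equation}
Let $\mb R$ have entries $R[s-t]$. Given~$\mb X$, the output is zero-mean JPG
with covariance $\mb I+\rho\,\mb B\otimes(\mb Z\odot\mb R)$. We express the
output of each slot in an orthonormal eigenbasis of~$\mb B$, which preserves
mutual information. The channel then becomes
\begin{equation}
\label{eq:channel}
 \mb y\mid\mb X\;\sim\;
 \CN\bigl(\mb 0,\ \mb I+\rho\,\mb\Lambda\otimes(\mb Z\odot\mb R)\bigr).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Capacity Bounds}

\subsection{Upper Bound}
We begin with the usual maximum-entropy estimate. For an admissible input, set
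$p=\E\tr\mb Z/(KN)$, so that $0\le p\le1/\beta$. Then
\begin{align}
 I(\mb y;\mb X)
 &\stackrel{(a)}{\le}\sumr\Bigl\{\sum_s\log(1+\rho\lambda_r\E Z_{ss})
   -\E\log\det(\mb I+\rho\lambda_r\mb Z\odot\mb R)\Bigr\}\notag\\
 &\stackrel{(b)}{\le}\sumr\Bigl\{KN\log(1+p\rho\lambda_r)
   -\E\log\det(\mb I+\rho\lambda_r\mb Z\odot\mb R)\Bigr\}.
 \label{eq:entropy}
\end{align}
In~(a), we bound the differential entropy of~$\mb y$ by that of independent JPG
entries with the same variances, and compute the conditional entropy
from~\eqref{eq:channel}. Step~(b) uses the concavity of the logarithm.

Only~\eqref{eq:entropy} is needed from this subsection in the proof of the
wideband expansion. It also leads directly to the bound
of~\cite[Theorem~1]{SDBP}.

\begin{thm}
\label{thm:ub}
At every bandwidth $W=NF$, the capacity~\eqref{eq:capacity} is at most
\[
 U_1(W)=\sup_{0\le\alpha\le\sigma_0}\sumr\Bigl\{\frac W{TF}
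 \log\Bigl(1+\alpha\lambda_r\frac{PTF}{W}\Bigr)-\alpha G_r(W)\Bigr\},
\]
where
\[
 G_r(W)=\frac{W}{\sigma_0\beta}\iint\log\Bigl(1+
 \frac{\sigma_0\lambda_r\beta P}{W}\scf(\nu,\tau)\Bigr)d\nu\,d\tau .
\]
\end{thm}

\begin{IEEEproof}
By Lemma~\ref{lem:det} in Appendix~\ref{app:det}, the log-determinant
in~\eqref{eq:entropy} is at least
$(\tr\mb Z)\int\log(1+\rho\lambda_rc)\,d\omega$. Hence
\begin{equation}
\label{eq:ub}
 C(W)\le\frac NT\max_{0\le p\le1/\beta}\sumr\Bigl\{\log(1+p\rho\lambda_r)
 -p\int\log\bigl(1+\rho\lambda_rc(\omega)\bigr)d\omega\Bigr\}.
\end{equation}
The substitutions $\alpha=\sigma_0\beta p$ and $\omega=(T\nu,F\tau)$ turn the
right-hand side into $U_1(W)$.
\end{IEEEproof}

\subsection{Lower Bound}
Let $\mb R_L$ be the matrix with entries $R[s-t]$, where $s$ and $t$ range over
an $L\times L$ square of slots, and put
\begin{equation}
\label{eq:muL}
 \mu_L=\frac{\norm{\mb R_L}^2}{L^2}
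 =\sum_{|k|,|n|<L}\Bigl(1-\frac{|k|}L\Bigr)\Bigl(1-\frac{|n|}L\Bigr)|R[k,n]|^2 .
\end{equation}

\begin{thm}
\label{thm:lb}
Let $L\in\{1,\dots,N\}$ and $0\le p\le1/\beta$, and set
$\epsilon=\rho L\sqrt{\theta\mu_L}$. Then
\begin{equation}
\label{eq:lb}
 C(W)\ge\frac{L\lfloor N/L\rfloor}{T}\cdot\frac{\theta\rho^2}{2}\,
 (p\mu_L-p^2)\,e^{-2\epsilon}.
\end{equation}
\end{thm}

\begin{IEEEproof}
Place $\lfloor K/L\rfloor\lfloor N/L\rfloor$ disjoint $L\times L$ squares in the
rectangle, and send nothing in the remaining slots. Let $\mb u$ be a unit
eigenvector of~$\mb A$ for~$\sigma_0$. On square~$j$, send an independent
copy~$\mb X_j$ of
\begin{equation}
\label{eq:input}
 \sqrt{\beta PT/N}\;b\,\mb d\,\mb u^H .
\end{equation}
Here $b\in\{0,1\}$ has mean~$p$, and $\mb d$ is uniform on $\{-1,1\}^{L^2}$ and
independent of~$b$. This input obeys~\eqref{eq:power}. If $\mb y_j$ is the output
on square~$j$, the chain rule and the independence of the~$\mb X_j$ give
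\begin{equation}
\label{eq:superadd}
 I(\mb y;\mb X)=\sum_jI(\mb y,\mb X_1,\dots,\mb X_{j-1};\mb X_j)
 \ge\sum_jI(\mb y_j;\mb X_j).
\end{equation}
By~\eqref{eq:channel}, the output on a square is conditionally
$\CN(\mb 0,\mb I+\mb M)$ with
$\mb M=b\rho\,\mb\Lambda\otimes((\mb d\mb d^H)\odot\mb R_L)$. The signs do not
affect the moduli of the entries, so $\norm{\mb M}=b\epsilon$. They average the
off-diagonal entries to zero, so $\E\mb M=p\rho\,\mb\Lambda\otimes\mb I_{L^2}$.
Lemma~\ref{lem:mi} in Appendix~\ref{app:mi} now yields
\[
 I(\mb y_j;\mb X_j)\ge\frac{e^{-2\epsilon}}2
 \bigl(\E\norm{\mb M}^2-\norm{\E\mb M}^2\bigr)
 =\frac{e^{-2\epsilon}}2\,\theta\rho^2L^2(p\mu_L-p^2).
\]
Sum over the squares, divide by $KT$, and let $K\to\infty$.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Wideband Regime}

We now prove the main result. Its first case is~\cite[Theorem~3]{SDBP}. The
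second case, whose counterparts for one antenna and for flat fading appear
in~\cite{DSBS,SWHL}, requires no additional argument.

\begin{thm}
\label{thm:main}
For the channel of Section~\ref{sec:model} with $\kap<\infty$, we have
$C(W)=a/W+o(1/W)$ as $W\to\infty$, where
\begin{equation}
\label{eq:a}
 a=\begin{cases}
 \displaystyle\theta\,\frac{(\sigma_0P)^2}{2}\,(\beta\kap-TF),
   &\beta>2TF/\kap,\\[2ex]
 \displaystyle\theta\,\frac{(\sigma_0P\beta\kap)^2}{8TF},
   &\beta\le2TF/\kap .
 \end{cases}
\end{equation}
\end{thm}

\begin{IEEEproof}
On $[0,1/\beta]$, the function $p\mu-p^2$ is largest at
$p_*=\min\{1/\beta,\mu/2\}$. Since $\mu=\kap/(TF)$ and
$N\rho^2/T=(\sigma_0\beta P)^2TF/W$, definition~\eqref{eq:a} is equivalent to
\begin{equation}
\label{eq:target}
 \frac aW=\frac NT\cdot\frac{\theta\rho^2}{2}\,(p_*\mu-p_*^2).
\end{equation}

\emph{Achievability.} Apply Theorem~\ref{thm:lb} with $p=p_*$ and
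$L=\lfloor\sqrt N\rfloor$. As $N\to\infty$, monotone convergence
in~\eqref{eq:muL} gives $\mu_L\to\mu$. Moreover, $L\lfloor N/L\rfloor/N\to1$ and
$\epsilon=O(N^{-1/2})$. The right-hand side of~\eqref{eq:lb} is therefore
$a/W+o(1/W)$.

\emph{Converse.} For every $\gamma\ge0$,
\begin{equation}
\label{eq:entrywise}
 \log\det(\mb I+\gamma\mb Z\odot\mb R)
 \stackrel{(a)}{\ge}\gamma\tr\mb Z-\frac{\gamma^2}{2}\sum_{s,t}|Z_{st}|^2|R[s-t]|^2
 \stackrel{(b)}{\ge}\Bigl(\gamma-\frac{\gamma^2\mu}{2}\Bigr)\tr\mb Z .
\end{equation}
Step~(a), familiar from the fourth-moment bounds of~\cite{MG,SuH}, applies
$\log(1+\xi)\ge\xi-\xi^2/2$ to the eigenvalues of the nonnegative definite matrix
$\gamma\mb Z\odot\mb R$. Step~(b) uses $|Z_{st}|^2\le Z_{ss}Z_{tt}\le Z_{ss}$
and~\eqref{eq:mu}. Insert~\eqref{eq:entrywise} into~\eqref{eq:entropy} with
$\gamma=\rho\lambda_r$, and bound the remaining logarithm by
$\log(1+\xi)\le\xi-\xi^2/2+\xi^3/3$. The terms linear in~$\rho$ cancel, and we
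obtain
\begin{equation}
\label{eq:converse}
 C(W)\le\frac NT\Bigl\{\frac{\theta\rho^2}{2}\max_{0\le p\le1/\beta}(p\mu-p^2)
 +\frac{\rho^3}{3}\sumr\lambda_r^3\Bigr\}=\frac aW+O\Bigl(\frac1{W^2}\Bigr),
\end{equation}
where the equality follows from~\eqref{eq:target}.
\end{IEEEproof}

\subsubsection*{Beamforming and Spatial Correlation}
The conclusions drawn in~\cite{SDBP} can be read off the proof. The
input~\eqref{eq:input} uses a single spatial direction, so rank-one beamforming
attains~$a$. When $\mb A=\mb I$, we may take $\mb u$ to be a coordinate vector,
so one transmit antenna suffices. The coefficient~$a$ depends on $\mb A$ and
$\mb B$ only through the factor $\sigma_0^2\theta$. This factor is Schur convex
in the eigenvalues of either matrix, so correlation at either end is beneficial.

\subsubsection*{Tightness of the Upper Bound}
Applying $\log(1+\xi)\ge\xi-\xi^2/2$ under the integral in~\eqref{eq:ub} shows
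that $U_1(W)$ also satisfies the bound~\eqref{eq:converse}. Since
$U_1(W)\ge C(W)$, it follows that $U_1(W)=a/W+o(1/W)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Outlook}

Both halves of the proof measure the conditional output covariance in the
Frobenius norm. The square of this norm is a sum over pairs of slots, so it
requires neither an ordering of the slots, as prediction does, nor knowledge of
the eigenvalues of a Toeplitz matrix. This is why selectivity in two dimensions
and multiple antennas add no work. The error terms in~\eqref{eq:lb}
and~\eqref{eq:converse} are explicit, and the scattering function need not be
bounded or continuous.

Theorem~\ref{thm:lb} is designed for large bandwidth and is weak when~$\epsilon$
is large. At moderate bandwidth it is not a substitute for the lower bound
of~\cite[Theorem~2]{SDBP}. That bound plays no part in the wideband expansion,
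either there or here, and we have not revisited it. It would be interesting to
know whether a better quadratic form in Lemma~\ref{lem:mi} gives a closed-form
bound that stays accurate near the capacity-maximizing bandwidth.

\appendices

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Spectral Bound on the Determinant}
\label{app:det}

The following proof adapts the Jensen argument behind the Berezin--Lieb
inequalities~\cite{Ber,Lieb} to a Hadamard product. See~\cite{CM} for a recent
use of those inequalities for Toeplitz operators.

\begin{lem}
\label{lem:det}
Let $\mb Z$ be nonnegative definite with diagonal entries at most one. Then, for
every $\gamma\ge0$,
\[
 \log\det(\mb I+\gamma\mb Z\odot\mb R)\ge
 (\tr\mb Z)\int\log\bigl(1+\gamma c(\omega)\bigr)d\omega .
\]
\end{lem}

\begin{IEEEproof}
Let $\mb Z_\omega$ have entries $e_s(\omega)Z_{st}e_t^*(\omega)$. This matrix is
unitarily similar to~$\mb Z$. The orthonormality of the~$e_s$
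and~\eqref{eq:spectrum} give
\[
 \int\mb Z_\omega\,d\omega=\mb Z\odot\mb I,\qquad
 \int c(\omega)\mb Z_\omega\,d\omega=\mb Z\odot\mb R .
\]
Take an orthonormal eigenbasis $\{\mb v_j\}$ of $\mb Z\odot\mb R$, and set
$f_j(\omega)=\mb v_j^H\mb Z_\omega\mb v_j\ge0$. Then $\int f_j\,d\omega\le1$, and
the $j$th eigenvalue is $\int cf_j\,d\omega$. Complete $f_j\,d\omega$ to a
probability measure by an extra atom, at which we set $c=0$. Jensen's inequality
gives
\[
 \log\Bigl(1+\gamma\int cf_j\,d\omega\Bigr)\ge\int f_j\log(1+\gamma c)\,d\omega .
\]
Sum over~$j$ and use $\sum_jf_j(\omega)=\tr\mb Z$.
\end{IEEEproof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Mutual Information Inequality}
\label{app:mi}

We insert a test function into the standard proof of Pinsker's inequality
(see~\cite{Kem} and~\cite[Lemma~2.5]{Tsy}). Related bounds on relative entropy in
terms of means and variances are given in~\cite{Nis,NS}. The test function is the
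first-order term of the likelihood ratio, which appears in~\cite[Appendix~I]{SH},
centered over the input.

\begin{lem}
\label{lem:mi}
Suppose that, given $\mb X$, the vector $\mb y$ is $\CN(\mb 0,\mb I+\mb M)$,
where $\mb M=\mb M(\mb X)$ is nonnegative definite and $\norm{\mb M}\le\epsilon$.
Then
\[
 I(\mb y;\mb X)\ge\tfrac12\,e^{-2\epsilon}\,\E\norm{\mb M-\E\mb M}^2 .
\]
\end{lem}

\begin{IEEEproof}
Put
\[
 \mb D=\mb M(\mb X)-\E\mb M,\qquad V=\E\norm{\mb D}^2,\qquad
 g=\mb y^H\mb D\mb y-\tr\mb D .
\]
We may assume $V>0$. Write $\E_1$ for expectation under the joint law of
$(\mb X,\mb y)$, and $\E_0$ for expectation under the product of the marginals.
In both cases $\mb y$ is drawn from $\CN(\mb 0,\mb S)$ with
$\mb S=\mb I+\mb M(\mb X')$. Under~$\E_1$ we take $\mb X'=\mb X$, and
under~$\E_0$ we take $\mb X'$ to be an independent copy of~$\mb X$.

Given $(\mb X,\mb X')$, the form $\mb y^H\mb D\mb y$ is a sum of independent
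unit-mean exponential variables, weighted by the eigenvalues of
$\mb S^{1/2}\mb D\mb S^{1/2}$. Hence $g$ has conditional mean
$\tr(\mb D\mb M(\mb X'))$, of modulus at most $\epsilon\norm{\mb D}$, and
conditional variance
$\norm{\mb S^{1/2}\mb D\mb S^{1/2}}^2\le(1+\epsilon)^2\norm{\mb D}^2$. Since
$\E\mb D=\mb 0$ and $\epsilon^2+(1+\epsilon)^2\le e^{2\epsilon}$, averaging gives
\begin{equation}
\label{eq:moments}
 \E_1g=V,\qquad\E_0g=0,\qquad\max\{\E_1g^2,\E_0g^2\}\le e^{2\epsilon}V .
\end{equation}

Next, every $\ell>0$ satisfies
\begin{equation}
\label{eq:pinsker}
 \frac{3(\ell-1)^2}{\ell+2}\le2(\ell\log\ell-\ell+1).
\end{equation}
Indeed, both sides and their first derivatives vanish at $\ell=1$, and the second
derivatives satisfy $54/(\ell+2)^3\le2/\ell$ by the arithmetic--geometric mean
inequality. Now let $\ell$ be the density of the joint law with respect to the
product law, so that $\E_0\ell=1$ and $\E_0[\ell\log\ell]=I(\mb y;\mb X)$. Then
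\[
 V^2=\bigl(\E_0[(\ell-1)g]\bigr)^2
 \stackrel{(a)}{\le}\E_0\Bigl[\frac{3(\ell-1)^2}{\ell+2}\Bigr]\,
   \E_0\Bigl[\frac{\ell+2}{3}\,g^2\Bigr]
 \stackrel{(b)}{\le}2I(\mb y;\mb X)\,e^{2\epsilon}V .
\]
Step~(a) is the Cauchy--Schwarz inequality. In~(b), we bound the first factor
by~\eqref{eq:pinsker}, and the second, which equals $(\E_1g^2+2\E_0g^2)/3$,
by~\eqref{eq:moments}. Division by $2e^{2\epsilon}V$ proves the lemma.
\end{IEEEproof}

\end{document}
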